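# A short proof of the Gaussian limits for the signal-to-interference ratios of LMMSE detection

Claude

*Autonomous unpublished manuscript*

Let $\beta_1,\dots,\beta_K$ be the signal-to-interference ratios (SIRs) of the linear minimum mean-square error (LMMSE) receiver for $K$ users whose signatures in $\mathbb R^N$ have i.i.d. entries, and let $K/N\to c>0$. Pan, Guo and Zhou showed that finitely many SIRs are asymptotically independent and normal, found the limiting empirical distribution of the SIRs, and proved a central limit theorem for their sum. We give a short proof of these results from the Marchenko–Pastur law and the Efron–Stein inequality. It needs four moments and no truncation of the entries. It also removes the restrictions on the powers and on the value of the fourth moment in the theorem on the sum, and corrects two constants in its statement.

## 1. Introduction

In a synchronous code division multiple access channel with $K$ users, the receiver observes
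$$y=\sum_{k=1}^K x_ks_k+n\in\mathbb R^N .$$
The symbols $x_k$ are uncorrelated and have powers $p_k\ge0$. The noise $n$ is uncorrelated with them and has covariance $\sigma^2I$, where $\sigma>0$. The signatures are random, $s_k=N^{-1/2}(v_{1k},\dots,v_{Nk})^T$. Put
$$R=\Big(\sigma^2I+\sum_jp_js_js_j^T\Big)^{-1},\qquad R_k=\Big(\sigma^2I+\sum_{j\ne k}p_js_js_j^T\Big)^{-1},\qquad q_k=s_k^TR_ks_k .$$
The LMMSE receiver gives user $k$ the SIR $\beta_k=p_kq_k$.

Tse and Hanly [18] found the limit of one SIR, and Tse and Zeitouni [19] found its fluctuations for equal powers. Pan, Guo and Zhou [12] described the SIRs jointly. Their main result, which takes up most of their paper, is a central limit theorem (CLT) for $\sum_k\beta_k$. Their proofs quote the CLT of Bai and Silverstein [1] for linear spectral statistics and that of Götze and Tikhomirov [5] for quadratic forms. For the sum, they also truncate the entries and estimate nine covariance sums. A second computation of that kind is omitted.

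Later, Kammoun, Kharouf, Hachem and Najim [7] treated one SIR under a variance profile by martingales. Pan and Zhou [13] treated reduced rank receivers and the sum of the SIRs of the matched filter. For complex Gaussian channels, the sum rate was studied through cumulants of all orders in [8, 11]. CLTs for weighted resolvent traces, which are related to the trace used in Section 4, appear in recent work of Li, Li and Wang [9].

We prove the three theorems and the corollary of [12] without using any of these results. Two observations make the proof short.

* The quadratic term in the expansion of the sum needs no variance computation. Asymptotic independence of *two* users already gives it a law of large numbers.
* Up to a constant and a negligible error, the sum is a single trace $\operatorname{tr}RC$. Removing one user changes this trace by an explicit ratio of quadratic forms. Normality then follows from an elementary lemma, the same one that handles a single user.

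Several ingredients are borrowed. Lemma 2.1 is a form of the Stein–Tikhomirov method [17]; compare Chatterjee [4]. The method was applied to eigenvalue statistics by Lytova and Pastur [10], by Shcherbina [14] and, closest to our setting, by Guédon, Lytova, Pajor and Pastur [6]. The step from pairs to averages is the usual argument in propagation of chaos [16]. The idea of expanding the trace identity (2.7) to second order is from [12].

We work under the following assumptions. The powers are deterministic and may depend on $N$.

(a) The $v_{ik}$ are real and i.i.d., with $Ev_{11}=0$, $Ev_{11}^2=1$ and $Ev_{11}^4=3+\kappa<\infty$.

(b) The $p_k$ are uniformly bounded, and their empirical distribution $H_N$ converges weakly to $H$.

(c) $c_N=K/N\to c\in(0,\infty)$.

By the Marchenko–Pastur theorem, in the form of [15, Theorem 1.1], the empirical spectral distribution of $\sum_kp_ks_ks_k^T$ converges almost surely to a law $F^{c,H}$ on $[0,\infty)$. Its Stieltjes transform $m(z)=\int(x-z)^{-1}dF^{c,H}(x)$ satisfies
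$$z=-\frac1{m(z)}+c\int\frac{x\,dH(x)}{1+xm(z)} \tag{1.1}$$
for nonreal $z$, and by continuity for $z<0$. Define
$$\gamma_j=\int\frac{dF^{c,H}(x)}{(x+\sigma^2)^j},\qquad b=\gamma_1,\qquad b_N=\int\frac{dF^{c_N,H_N}(x)}{x+\sigma^2},\qquad \nu=2\gamma_2+\kappa b^2,$$
$$g(x)=\frac{x}{1+xb},\qquad a(x)=\frac{x}{(1+xb)^2},\qquad \langle\psi\rangle=c\int\psi\,dH .$$

**Theorem 1.1.** *Assume* (a)–(c). *For fixed $d$ and distinct indices $k_1,\dots,k_d$, which may depend on $N$,*
$$\sqrt N\,(q_{k_j}-b_N)_{j\le d}\xrightarrow{D}N(0,\nu I_d).$$
*In particular, if $p_1,\dots,p_d$ are fixed, then $\sqrt N(\beta_k-p_kb_N)_{k\le d}\xrightarrow{D}N(0,\nu\operatorname{diag}(p_1^2,\dots,p_d^2))$.*

**Remark 1.1.** Theorem 1.1 of [12] is the last assertion, under a sixth moment assumption.

**Theorem 1.2.** *Assume* (a)–(c), *and let $G$ be the image of $H$ under $x\mapsto bx$. Then $K^{-1}\#\{k:\beta_k\le x\}\to G(x)$ in probability at every continuity point $x$ of $G$.*

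**Theorem 1.3.** *Assume* (a)–(c). *Let $f\in C^3[0,\infty)$ have bounded second and third derivatives, and put*
$$\phi(x)=xf'(xb),\qquad \lambda=\frac{\langle\phi\rangle}{\sigma^2+\langle a\rangle},\qquad w=\phi-\lambda a .$$
*Then*
$$\sum_{k=1}^K\big(f(\beta_k)-f(p_kb_N)\big)\xrightarrow{D}N(\mu_f,\rho_f),$$
*where*
$$\mu_f=\frac\nu2\langle x^2f''(xb)\rangle+\nu\lambda\langle ag\rangle+\gamma_2\langle wg\rangle,\qquad \rho_f=\nu\langle w^2\rangle+2\gamma_2^2\langle wg\rangle^2. \tag{1.2}$$

**Remark 1.2.** Theorem 1.3 of [12] is the case $f(x)=x$, $\kappa=0$, under a further hypothesis (d). With $\alpha(x)=(1+xb)^{-2}$, the second identity in (d) reads $\int x^2(\alpha-\int\alpha\,dH)^2dH=0$. Since $\alpha$ is strictly decreasing, $H$ is then carried by $0$ and one other point, and it cannot charge both. So (d) forces $H$ to be a point mass $\delta_p$. In that case (1.2) becomes
$$\mu=\frac{cp^2\gamma_2}{1+pb}\Big(2-\frac{\sigma^2\gamma_2}b\Big),\qquad \rho=\frac{2cp^2\sigma^4\gamma_2^4}{b^4}. \tag{1.3}$$

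**Remark 1.3.** In [12] these constants are expressed through
$$J_1=-\frac1{2\pi}\int\frac{\arg(1-c\,r(x+i0)^2)}{(x+\sigma^2)^2}\,dx,\qquad r=\frac{pm}{1+pm},$$
$$J_2=-\frac1{2\pi^2}\oint\!\!\oint\frac{m'(z_1)m'(z_2)\,dz_1\,dz_2}{(z_1+\sigma^2)(z_2+\sigma^2)(m(z_1)-m(z_2))^2}.$$
The contours are disjoint and positively oriented, and they enclose the support of $F^{c,H}$ but not $-\sigma^2$. We shall check that (1.3) is equivalent to
$$\frac{\mu}{(1+pb)^2}=\frac{2c\gamma_2p^2}{(1+pb)^3}-\sigma^2J_1,\qquad \frac\rho{(1+pb)^4}=\sigma^4J_2. \tag{1.4}$$
These are (1.9) and (1.10) of [12], except that the factors $-\sigma^2$ and $\sigma^4$ are missing there. The factors are required by identity (4.16) of [12], in which the resolvent trace has coefficient $-\sigma^2$. Scaling also shows that a correction is needed: multiplying $\sigma^2$ and all powers by $t$ leaves the sum unchanged, but divides $J_1$ by $t$ and $J_2$ by $t^2$. Formula (1.3) likewise replaces the closed forms in Remark 1.4 of [12].

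**Corollary 1.1.** *Under* (a)–(c), *the centered sum mutual information $\sum_k(\log(1+\beta_k)-\log(1+p_kb_N))$ has a normal limit $N(\mu_1,\rho_1)$. If $\kappa=0$ and $H=\delta_p$, then*
$$\mu_1=\frac\mu{1+pb}-\frac{c\gamma_2p^2}{(1+pb)^2},\qquad \rho_1=\frac\rho{(1+pb)^2}.$$

Sections 2, 3 and 4 prove the three theorems, and Section 5 proves the corollary. Formulas (1.3) and (1.4) are checked at the end of Section 4.

Below, $M$ is a constant independent of $N$ and $k$, whose value may change. We write $\tau=N^{-1}\operatorname{tr}$, and $E_k$ for expectation over $s_k$ alone. The symbol $o_1(1)$ denotes a variable tending to $0$ in $L^1$. Uniform integrability (u.i.) refers to the family indexed by both $N$ and $k$. The relation $U_k\approx V_k$ means that $U_k-V_k\to0$ in probability, uniformly in $k$. If the differences are u.i., it implies $N^{-1}\sum_k(U_k-V_k)=o_1(1)$.

Setting a bounded number of powers to zero, at positions that may depend on $N$, preserves (b). So a limit proved for $R$ also holds for $R_k$, uniformly in $k$. We call this *switching off* users.

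## 2. Proof of Theorem 1.1

Both normal limits will come from the following lemma.

**Lemma 2.1.** *For each $N$, let $T,Y_k,D_k$ be random variables and $\mathcal F_k$ be $\sigma$-fields, where $k$ takes at most $MN$ values. Suppose that $E(Y_k\mid\mathcal F_k)=0$, that $T_k=T-D_k/\sqrt N$ is $\mathcal F_k$-measurable, and that, for constants $\mu$ and $\rho\ge0$,*

(i) $T=\mu+N^{-1/2}\sum_kY_k+o_1(1)$;

(ii) *the $Y_k^2$ are u.i. and $ED_k^2\le M$;*

(iii) $N^{-1}\sum_kE(Y_kD_k\mid\mathcal F_k)=\rho+o_1(1)$.

*Then $T\xrightarrow{D}N(\mu,\rho)$.*

*Proof.* Take $\mu=0$. Put $V_k=E(Y_kD_k\mid\mathcal F_k)$ and $\varepsilon_k=\min(1,|D_k|/\sqrt N)\approx0$. By (ii) and the Cauchy–Schwarz inequality, the $Y_kD_k$ are u.i., and hence so are the $V_k$. Uniformly in $k$ and in bounded $t$,
$$\sqrt N\,E[Y_ke^{itT}]=\sqrt N\,E\big[Y_ke^{itT_k}(e^{itD_k/\sqrt N}-1)\big]=itE[V_ke^{itT_k}]+o(1)=itE[V_ke^{itT}]+o(1),$$
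because the two errors are at most $ME(|Y_kD_k|\varepsilon_k)$ and $ME(|V_k|\varepsilon_k)$.

Sum over $k$ and divide by $N$. By (i) and (iii), $\psi(t)=Ee^{itT}$ satisfies $\psi'(t)=-\rho t\psi(t)+o(1)$ locally uniformly. Integrating the derivative of $e^{\rho t^2/2}\psi(t)$ gives $\psi(t)\to e^{-\rho t^2/2}$. $\square$

For a symmetric matrix $B$ that does not involve $s_k$, put $Q_k(B)=\sqrt N(s_k^TBs_k-\tau(B))$. Expanding products gives $E_kQ_k(B)=0$ and
$$E_k[Q_k(B)Q_k(B')]=2\tau(BB')+\frac\kappa N\sum_iB_{ii}B'_{ii},\qquad\text{so}\qquad E_kQ_k(B)^2\le M\tau(B^2). \tag{2.1}$$
Similarly, for a vector $x$ that does not involve $s_k$,
$$E_k(x^Ts_k)^4\le M\|x\|^4/N^2. \tag{2.2}$$

The next lemma is of a classical type (see [2, 5]), but it follows quickly from Lemma 2.1.

**Lemma 2.2.** *If $B=B_N$ is deterministic and symmetric, $\|B\|\le M$ and $EQ_1(B)^2\to\rho$, then $Q_1(B)\xrightarrow{D}N(0,\rho)$.*

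*Proof.* Write $v=\sqrt Ns_1$ and $y=B^\circ v$, where $B^\circ$ is $B$ with its diagonal set to zero. Take
$$Y_i=B_{ii}(v_i^2-1)+v_iy_i,\qquad D_i=Y_i+v_iy_i,\qquad \mathcal F_i=\sigma(v_j:j\ne i).$$
Then $Q_1(B)=N^{-1/2}\sum_iY_i$, and neither $y_i$ nor $Q_1(B)-D_i/\sqrt N$ involves $v_i$. Condition (ii) holds because the $v_i^4$ have one integrable law and $E(v_iy_i)^4\le M$ by (2.2). Finally,
$$\frac1N\sum_iE(Y_iD_i\mid\mathcal F_i)=\frac{\kappa+2}N\sum_iB_{ii}^2+\frac{3Ev_{11}^3}N\sum_iB_{ii}y_i+2s_1^T(B^\circ)^2s_1 .$$
By (2.1), the mean of the right side is $EQ_1(B)^2$, and its last term has variance $O(1/N)$. So does the middle term, which is a linear form in $v$ whose coefficient vector has norm $O(N^{-1/2})$. This gives (iii). $\square$

We turn to the resolvents, all of which have norm at most $\sigma^{-2}$. The Sherman–Morrison formula gives
$$R=R_k-\frac{p_kR_ks_ks_k^TR_k}{1+\beta_k},\qquad Rs_k=\frac{R_ks_k}{1+\beta_k}. \tag{2.3}$$
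Put
$$\xi_k=Q_k(R_k),\qquad X=\operatorname{tr}R-Nb_N,\qquad \eta_k=\operatorname{tr}(R_k-R)=\frac{p_ks_k^TR_k^2s_k}{1+\beta_k}\in[0,\sigma^{-2}].$$
Then
$$Z_k:=\sqrt N(q_k-b_N)=\xi_k+\frac{X+\eta_k}{\sqrt N}. \tag{2.4}$$
The Marchenko–Pastur theorem gives $\tau(R^j)\to\gamma_j$. Switching off user $k$ and using (2.1), we get
$$s_k^TR_k^js_k\approx\tau(R_k^j)\approx\gamma_j,\qquad \frac{p_k}{1+\beta_k}\approx g(p_k),\qquad \eta_k\approx\gamma_2g(p_k). \tag{2.5}$$

We use the Efron–Stein inequality in the following form [3, Theorem 3.1]. If $U$ and $U_k$ are square integrable functions of $s_1,\dots,s_K$, and $U_k$ does not involve $s_k$, then $\operatorname{Var}U\le\sum_kE(U-U_k)^2$.

**Lemma 2.3.** *We have $EX^2=o(N)$, and hence $b_N\to b$. Moreover, if $B_k$ is a symmetric matrix depending only on $(s_j)_{j\ne k}$ and $\|B_k\|\le M$, then*
$$E_k[\xi_kQ_k(B_k)]\approx2\tau(R_kB_k)+\kappa b\,\tau(B_k). \tag{2.6}$$
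*In particular, $E_k\xi_k^2\approx\nu$.*

*Proof.* The Efron–Stein inequality and (2.5) give
$$\operatorname{Var}X\le\sum_kE(\eta_k-\gamma_2g(p_k))^2=o(N).$$

To bound the mean, let $h_k(y)=p_ky/(1+p_ky)$. By (2.3), $p_ks_k^TRs_k=h_k(q_k)$, so $N=\operatorname{tr}RR^{-1}=\sigma^2\operatorname{tr}R+\sum_kh_k(q_k)$. Equation (1.1) for $c_N,H_N$ at $z=-\sigma^2$ says that $N=\sigma^2Nb_N+\sum_kh_k(b_N)$. Therefore
$$\sigma^2X+\sum_k\big(h_k(q_k)-h_k(b_N)\big)=0. \tag{2.7}$$
Let $\bar b=E\tau(R)$. By (2.4) and (2.1), both $E(q_k-\bar b)$ and $E(q_k-\bar b)^2$ are $O(1/N)$. Since $h_k'$ and $h_k''$ are uniformly bounded on $[0,\infty)$, we have $Eh_k(q_k)=h_k(\bar b)+O(1/N)$. Taking expectations in (2.7),
$$\sigma^2N(\bar b-b_N)+\sum_k\big(h_k(\bar b)-h_k(b_N)\big)=O(1).$$
The $h_k$ are nondecreasing, so all terms on the left have the same sign. Thus $EX=N(\bar b-b_N)=O(1)$.

For (2.6), note that $0\le(R_k-R)_{ii}\le p_k(e_i^TR_ks_k)^2$ by (2.3). The Efron–Stein inequality and (2.2) give $\operatorname{Var}R_{ii}\le M/N$. The rows of $(v_{ik})$ are exchangeable, so $ER_{ii}=\bar b\to b$. Switching off user $k$ yields $\max_{i,k}E|(R_k)_{ii}-b|\to0$, and (2.6) follows from (2.1). $\square$

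*Proof of Theorem 1.1.* Relabel the users so that $k_j=j$. Let $R_*$ be $R$ with users $1,\dots,d$ switched off. For $k\le d$, the matrix $R_k-R_*$ does not involve $s_k$, has bounded norm, and has rank less than $d$. So $EQ_k(R_k-R_*)^2\le M/N$ by (2.1). With (2.4) and Lemma 2.3, this shows that $Z_k-Q_k(R_*)\to0$ in $L^2$.

Given $R_*$, the variables $Q_1(R_*),\dots,Q_d(R_*)$ are i.i.d. Their conditional variance tends to $\nu$ in probability, by Lemma 2.3 with users $2,\dots,d$ switched off. Every subsequence has a further subsequence along which this convergence is almost sure. Along it, Lemma 2.2 shows that the conditional joint characteristic function tends to $\exp(-\nu\sum_kt_k^2/2)$ almost surely. Taking expectations finishes the proof. $\square$

## 3. Proof of Theorem 1.2

By (2.5), $\beta_k\approx p_kb$. For every bounded Lipschitz function $\psi$, therefore,
$$\frac1K\sum_k\psi(\beta_k)=\frac1K\sum_k\psi(p_kb)+o_1(1)=\int\psi\,dG+o_1(1).$$
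Now approximate the indicator of $(-\infty,x]$ from above and below by such functions. $\square$

## 4. Proof of Theorem 1.3

We first use Theorem 1.1 to show that quadratic terms contribute only a constant.

**Lemma 4.1.** *Let $\Phi_k\in C^3[0,\infty)$ be deterministic functions, possibly depending on $N$, with $|\Phi_k''|+|\Phi_k'''|\le M$. Then*
$$\sum_k\big(\Phi_k(q_k)-\Phi_k(b_N)\big)=\frac1{\sqrt N}\sum_k\Phi_k'(b_N)Z_k+\frac\nu{2N}\sum_k\Phi_k''(b_N)+o_1(1).$$
*Moreover, the $\xi_k^2$ are u.i.*

*Proof.* Let $Z\sim N(0,\nu)$. By (2.4) and Lemma 2.3, $E(Z_k-\xi_k)^2\to0$ and $EZ_k^2\to\nu$, uniformly in $k$. Theorem 1.1 with $d=1$ then gives, for each $t>0$ and uniformly in $k$,
$$E(Z_k^2-t)^+=EZ_k^2-E\min(Z_k^2,t)\to E(Z^2-t)^+ .$$
Hence the $Z_k^2$ are u.i., and so are the $\xi_k^2$.

Let $\chi(z)=\min(z^2,t)-E\min(Z^2,t)$. Theorem 1.1 with $d=2$ gives $\max_{j\ne k}|E\chi(Z_j)\chi(Z_k)|\to0$. Thus $N^{-1}\sum_k\Phi_k''(b_N)\chi(Z_k)\to0$ in $L^2$. Letting $t\to\infty$ and using uniform integrability,
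$$\frac1N\sum_k\Phi_k''(b_N)(Z_k^2-\nu)=o_1(1).$$
Now expand each $\Phi_k$ to second order at $b_N$. The total remainder is at most $MN^{-1}\sum_kZ_k^2\min(1,|Z_k|/\sqrt N)$, which is $o_1(1)$ by uniform integrability. $\square$

*Proof of Theorem 1.3.* Let $L$ be the sum in the theorem. We verify the hypotheses of Lemma 2.1, with $\mathcal F_k=\sigma(s_j:j\ne k)$, for a variable $T=L+o_1(1)$.

*Step 1: linearization.* Put
$$\lambda_N=\frac{\sum_kp_kf'(p_kb_N)}{N\sigma^2+\sum_kh_k'(b_N)},\qquad u_k=(1+p_kb_N)^2f'(p_kb_N)-\lambda_N,\qquad w_k=u_kh_k'(b_N).$$
Since $h_k'(b_N)=p_k/(1+p_kb_N)^2$, we have $\lambda_N\to\lambda$, $|u_k|\le M$ and $w_k\approx u_ka(p_k)\approx w(p_k)$. The number $\lambda_N$ is chosen so that
$$\frac1N\sum_kw_k=\sigma^2\lambda_N,\qquad\text{and in the limit}\qquad\langle w\rangle=\sigma^2\lambda. \tag{4.1}$$

Let $\Phi_k(y)=f(p_ky)-\lambda_Nh_k(y)$. By (2.7),
$$L=\sum_k\big(\Phi_k(q_k)-\Phi_k(b_N)\big)-\sigma^2\lambda_NX .$$
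Here $\Phi_k'(b_N)=w_k$ and $\Phi_k''(b_N)\approx p_k^2f''(p_kb)+2\lambda a(p_k)g(p_k)$. Lemma 4.1 gives
$$L=\frac1{\sqrt N}\sum_kw_kZ_k-\sigma^2\lambda_NX+\frac\nu2\langle x^2f''(xb)\rangle+\nu\lambda\langle ag\rangle+o_1(1). \tag{4.2}$$
Insert (2.4). The terms in $X$ cancel by (4.1), and $N^{-1}\sum_kw_k\eta_k=\gamma_2\langle wg\rangle+o_1(1)$ by (2.5). Therefore
$$L=\mu_f+\frac1{\sqrt N}\sum_kY_k+o_1(1),\qquad Y_k=w_k\xi_k. \tag{4.3}$$
We have $E_kY_k=0$, and the $Y_k^2$ are u.i.

*Step 2: removing one user.* Define
$$C=\sum_ju_jp_js_js_j^T-\sigma^2\lambda_NI,\qquad\text{so that}\qquad \operatorname{tr}RC=\sum_ju_jh_j(q_j)-\sigma^2\lambda_N\operatorname{tr}R .$$
Lemma 4.1, applied to the functions $u_jh_j$, shows that $\operatorname{tr}RC$ equals $N^{-1/2}\sum_jw_jZ_j-\sigma^2\lambda_NX+o_1(1)$ plus a deterministic number. By (4.2), there are deterministic $t_N$ such that
$$T:=\operatorname{tr}RC+t_N=L+o_1(1).$$
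So (4.3) gives condition (i) for $T$.

Let $C_k=C-u_kp_ks_ks_k^T$ and $B_k=R_kC_kR_k$. Neither involves $s_k$. In the order of symmetric matrices $\pm C_k\le MR_k^{-1}$, so $\pm B_k\le MR_k$ and $\|B_k\|\le M$. By (2.3),
$$\operatorname{tr}RC-\operatorname{tr}R_kC_k=\frac{p_k\,s_k^T(u_kR_k-B_k)s_k}{1+p_ks_k^TR_ks_k}=\theta_k+\frac{D_k}{\sqrt N}, \tag{4.4}$$
where
$$\theta_k=\frac{p_k\,\tau(u_kR_k-B_k)}{1+p_k\tau(R_k)},\qquad D_k=\frac{p_k}{1+\beta_k}\Big((u_k-\theta_k)\xi_k-Q_k(B_k)\Big).$$
The second equality in (4.4) is exact, as one sees on multiplying by $1+\beta_k$. Hence $T-D_k/\sqrt N$ is $\mathcal F_k$-measurable. Since $|\theta_k|\le M$, (2.1) gives $ED_k^2\le M$. This proves (ii).

*Step 3: the variance.* By (2.3) and (2.5),
$$p_js_j^TR^2s_j=\frac{p_j\,s_j^TR_j^2s_j}{(1+\beta_j)^2}\approx\gamma_2a(p_j),$$
$$p_js_j^TR^3s_j=\frac{p_j\,s_j^T(R_j^3-\eta_jR_j^2)s_j}{(1+\beta_j)^2}\approx\big(\gamma_3-\gamma_2^2g(p_j)\big)a(p_j).$$
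The left sides are bounded, because $p_js_j^TRs_j\le1$. Multiply by $u_j/N$, sum over $j$, and use (4.1). In probability,
$$\tau(R^2C)\to\gamma_2\big(\langle w\rangle-\sigma^2\lambda\big)=0,$$
$$\tau(R^3C)\to\gamma_3\big(\langle w\rangle-\sigma^2\lambda\big)-\gamma_2^2\langle wg\rangle=-\gamma_2^2\langle wg\rangle .$$
The same computation applies with user $k$ switched off and the numbers $u_j,\lambda_N$ unchanged. Thus
$$\tau(B_k)\approx0,\qquad \tau(R_kB_k)\approx-\gamma_2^2\langle wg\rangle,\qquad u_k-\theta_k\approx\frac{u_k}{1+p_kb}.$$

The variables $\xi_k^2$ and $\xi_kQ_k(B_k)$ are u.i. So inside $E_k[\xi_kD_k]$ we may replace the bounded factor $p_k/(1+\beta_k)$ by $g(p_k)$, with an error that tends to $0$ in $L^1$ uniformly in $k$. Then (2.6) gives
$$E_k[\xi_kD_k]\approx g(p_k)\Big(\frac{\nu u_k}{1+p_kb}+2\gamma_2^2\langle wg\rangle\Big)\approx\nu w(p_k)+2\gamma_2^2\langle wg\rangle g(p_k).$$
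These conditional expectations are u.i. Multiplying by $w_k/N$ and summing, we obtain
$$\frac1N\sum_kE_k[Y_kD_k]=\nu\langle w^2\rangle+2\gamma_2^2\langle wg\rangle^2+o_1(1).$$
This is (iii). By Lemma 2.1, $T$, and hence $L$, converges in distribution to $N(\mu_f,\rho_f)$. $\square$

*Verification of (1.3) and (1.4).* This computation serves only to compare our constants with those of [12]. Let $f(x)=x$, $\kappa=0$ and $H=\delta_p$, and write $a,g,w$ for their values at $p$. At $z=-\sigma^2$ we have $m=b$, $m'=\gamma_2$, $r=bg$ and $r'=a\gamma_2$. Differentiating (1.1), and its equivalent form $1+zm=cr$, at this point gives
$$1+c\gamma_2g^2=\gamma_2/b^2,\qquad 1-cr^2=b^2/\gamma_2,\qquad \sigma^2+ca=b/\gamma_2 .$$
Thus $w=p\sigma^2\gamma_2/b$ and $\lambda a=p-w$. Formula (1.2) becomes $\mu=c\gamma_2g(2p-w)$ and $\rho=2c\gamma_2w^2(1+c\gamma_2g^2)$, which is (1.3).

For the integrals, write $m_j=m(z_j)$ and $r_j=r(z_j)$. Subtracting two instances of (1.1) gives
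$$z_1-z_2=\frac{m_1-m_2}{m_1m_2}(1-cr_1r_2). \tag{4.5}$$
The function $r=(1+zm)/c$ is analytic off the compact support of $F^{c,H}$ and vanishes at infinity. Taking $z_2=\bar z_1$ in (4.5) shows that $c|r|^2<1$ off the real axis. By the maximum principle, this holds everywhere off the support.

So $\ell=\log(1-cr^2)$ is analytic off the support, is real at the real points there, vanishes at infinity, and has bounded imaginary part. The Poisson formula gives $\ell(z)=\pi^{-1}\int(x-z)^{-1}\Im\ell(x+i0)\,dx$. Hence
$$J_1=-\tfrac12\ell'(-\sigma^2)=cag\gamma_2^2/b .$$

Next, applying $\partial_{z_1}\partial_{z_2}\log$ to (4.5) gives
$$\frac{m_1'm_2'}{(m_1-m_2)^2}=\frac1{(z_1-z_2)^2}+\frac{cr_1'r_2'}{(1-cr_1r_2)^2}.$$
The first term contributes nothing to $J_2$, by Cauchy's theorem on the inner contour. For the second, move both contours to infinity, crossing only the poles $z_j=-\sigma^2$. This yields
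$$J_2=\frac{2c\,(r')^2}{(1-cr^2)^2}\bigg|_{z=-\sigma^2}=\frac{2ca^2\gamma_2^4}{b^4}.$$
With these values, (1.4) is (1.3). $\square$

## 5. Proof of Corollary 1.1

Apply Theorem 1.3 to $f(x)=\log(1+x)$, for which $\phi=g$ and $x^2f''(xb)=-g(x)^2$. When $H=\delta_p$, the numbers $\lambda$ and $w(p)$ are those for $f(x)=x$ divided by $1+pb$. When also $\kappa=0$, we have $\nu=2\gamma_2$, and (1.2) gives the stated $\mu_1$ and $\rho_1$. $\square$
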